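\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\Oo}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Polynomials orthogonal with respect to a Bessel function]{Asymptotics of polynomials orthogonal with respect to a Bessel function of arbitrary order, with application to complex Gaussian quadrature}
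\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
For every $\nu>0$ we find the large-degree behavior of the monic polynomials defined by the Abel-summed relations
\[
\int_0^\infty x^jP_n(x)J_\nu(x)\,\dd x=0\quad\text{for}\quad j=0,1,\dots,n-1.
\]
Asheim and Huybrechs observed that the zeros of $P_n$ appear to cluster along the line $\re x=\pi\nu/2$. Dea\~no, Kuijlaars and Rom\'an proved this for $\nu\le1/2$ and asked for the limiting curve when $\nu>1/2$. We show that it is always a vertical segment, and that it lies on the line $\re x=\pi\sigma/2$, where $\sigma\in(-1,1]$ is the residue of $\nu$ modulo $2$. The observed law is therefore true exactly for $\nu\le 1$. As an application, we locate the orders for which the $n$-point Gaussian rule for the Hankel transform fails to exist. The proofs rest on a Riemann--Hilbert analysis with a new parametrix at the origin.
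\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $J_\nu$ be the Bessel function of order $\nu>0$, and for a polynomial $p$ put
\[
\mc L[p]:=\lim_{s\to0^+}\int_0^\infty p(x)J_\nu(x)\ee^{-sx}\dd x,\qquad\text{so that}\qquad
\mc L[x^j]=2^j\frac{\Gamma\big(\frac{1+\nu+j}2\big)}{\Gamma\big(\frac{1+\nu-j}2\big)}.
\]
This paper concerns the monic polynomials $P_n(x)=P_n(x;\nu)$ of degree $n$ with
\begin{equation}\label{ortho}
\mc L[x^jP_n]=0\quad\text{for}\quad j=0,1,\dots,n-1.
\end{equation}
These relations determine $P_n$ precisely when the Hankel determinant
\[
\Delta_n(\nu):=\det\big[\mc L[x^{i+j}]\big]_{i,j=0}^{n-1}
\]
is not zero, in which case we say that $P_n$ exists. The weight changes sign, so existence is not automatic. For instance, $\Delta_4(\nu)=-9(\nu^4-17\nu^2-128)$ has a positive root.

The polynomials were introduced by Asheim and Huybrechs \cite{AH}, whose computations indicated that the zeros cluster along the line $\re x=\pi\nu/2$ as $n\to\infty$. For $\nu\le1/2$, Dea\~no, Kuijlaars and Rom\'an \cite{DKR} proved that $P_n$ exists for large $n$, found the limiting density of the zeros of $P_n(\ii\pi nz)$, and showed that the zeros of $P_n$ at distance at least $\delta n$ from $0$ and $\pm\ii\pi n$ do approach that line. Their construction near the origin breaks down for larger orders. They conjectured that existence and the limiting density persist for $\nu>1/2$. They also posed the problem of identifying the curve traced by the zeros when the imaginary parts are divided by $n$ and the real parts are kept fixed. To our knowledge these questions have remained open for every $\nu>1/2$.

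We answer them for all orders. Write
\begin{equation}\label{ksigma}
\nu=2k+\sigma,\qquad k\in\{0,1,2,\dots\},\quad -1<\sigma\le1.
\end{equation}
We prove that the conjecture of \cite{DKR} holds and that the limiting curve is a segment of the line
\[
\re x=\frac{\pi\sigma}2 .
\]
Thus the line $\re x=\pi\nu/2$ is correct for $\nu\le1$ and incorrect for every $\nu>1$. When $1<\nu<2$, for example, all but $o(n)$ of the zeros lie in the left half-plane. We also treat the zeros near $0$ and near $\pm\ii\pi n$, which were left open in \cite{DKR} even for $\nu\le1/2$. Among them are $\lceil\nu/2\rceil-1$ positive zeros governed by a Laguerre polynomial and, for every second degree, one real zero that tends to infinity.

\subsection{Connection to Gaussian quadrature}
The zeros of $P_n$, divided by the frequency $\omega$, are the nodes of the $n$-point Gaussian rule for the Hankel transform $\int_0^\infty f(x)J_\nu(\omega x)\dd x$. This rule has the optimal asymptotic order as $\omega\to\infty$ \cite{AH}. The lack of an existence theorem for $\nu>1/2$ led Wang and Wu \cite{WW} to construct modified rules for integer $\nu$. Our results show that, for each fixed order, the Gaussian nodes themselves exist once $n$ is large. This is not uniform in $\nu$: the positive zeros of $\Delta_n(\nu)$ accumulate exactly at the odd integers, and we compute how they do so.

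\subsection{Method and related work}
Our starting point is the approach of Barhoumi \cite{Bar} to a quartic weight with a complex parameter. There, zero-free regions of Hankel determinants in the parameter space are obtained by solving the Fokas--Its--Kitaev problem \cite{FIK} for large $n$ with the Deift--Zhou method \cite{DZ}, using an elementary $g$-function and a Szeg\H o function. Here the order $\nu$ is the parameter and the intervals $(2k-1,2k+1]$ are the phases.

Several other ideas are borrowed. The passage to the imaginary axis and the $g$-function are those of \cite{DKR}. Solving a local problem at a non-analytic point of the external field by a convergent iteration goes back to Kriecherbauer and McLaughlin \cite{KM}. The reduction of $\nu$ modulo $2$ resembles the integer shifts of Fisher--Hartwig exponents in \cite{BT,DIK}. Those results do not apply here, since our singularity is not integrable for $\nu\ge1$ and sits at a point where the equilibrium density is infinite. Parametrices built from orthogonal polynomials of fixed degree, and their rational corrections at a transition, come from work on the birth of a cut \cite{Cl,Mo}. The Laguerre version is due to Bertola and Lee \cite{BL}.

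The new step is the parametrix at the origin. We factor the Bessel weight exactly and cancel the resulting singularities with the solution of a pair of non-singular integral equations. On the scale $x\sim1/\log n$, these equations are a small perturbation of those for the Laguerre polynomial of degree $k$.

\subsection{Overview}
Section \ref{sec:prelim} introduces the functions and constants that appear in the statements. The main results are Theorems \ref{thm:poly}, \ref{thm:line} and \ref{thm:small} in Section \ref{sec:main}. Section \ref{sec:appl} describes the zeros of $\Delta_n(\nu)$ and the transition between consecutive lines. Properties of the $g$-function and the Szeg\H o function are verified in Section \ref{sec:g}, and all the theorems are proved in Section \ref{sec:rh}.

\section{Preliminaries to the asymptotic analysis of $P_n(x;\nu)$}\label{sec:prelim}

Powers and logarithms are principal unless we say otherwise. The letters $C,c$ denote positive constants that may change from line to line, and $a\asymp b$ means $c\le|a/b|\le C$. We use the standard behavior of Bessel functions at $0$ and $\infty$ \cite[\S\S10.7, 10.17, 10.30, 10.40]{DLMF}, which is uniform for $\nu$ in compact subsets of $(0,\infty)$.

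\subsection{More on polynomials $P_n(x;\nu)$}
The coefficients of $P_n$ are real. When the polynomials involved exist,
\[
xP_n=P_{n+1}+b_nP_n+\gamma_n^2P_{n-1},\qquad h_n:=\mc L[P_n^2]=\frac{\Delta_{n+1}}{\Delta_n},\qquad\gamma_n^2=\frac{h_n}{h_{n-1}}.
\]
Let $w:=\frac12H^{(1)}_\nu$ in the upper half-plane and $w:=-\frac12H^{(2)}_\nu$ in the lower one. Equivalently \cite[10.27.8]{DLMF},
\begin{equation}\label{w}
w(x)=\frac{\ee^{\mp\ii\pi\nu/2}}{\pi\ii}K_\nu(\mp\ii x),\qquad\pm\im x>0.
\end{equation}
The function $K_\nu$ has no zeros in the closed right half-plane \cite[\S10.42]{DLMF}. Hence neither $w$ nor its boundary values $w_\pm$ on $\R\setminus\{0\}$ vanish. Put $Q:=H_\nu^{(1)}H_\nu^{(2)}$ and $[1/w]:=1/w_+-1/w_-$. For $s>0$ we have $w_+(-s)=-\frac12H^{(2)}_{-\nu}(s)$ and $w_-(-s)=\frac12H^{(1)}_{-\nu}(s)$ by \cite[10.4.6, 10.11.5]{DLMF}, and so
\begin{equation}\label{wjump}
(w_+-w_-)(s)=J_\nu(s),\qquad[1/w](s)=\frac{4J_\nu(s)}{Q(s)},\qquad[1/w](-s)=-\frac{4J_{-\nu}(s)}{Q(s)}.
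\end{equation}
Fix $r>0$. In the integral defining $\mc L$, split $J_\nu=w_+-w_-$ on $[r,\infty)$, rotate the two parts to the rays $r\pm\ii[0,\infty)$, and let $s\to0$. This gives
\begin{equation}\label{contour}
\mc L[p]=\int_0^rp(x)J_\nu(x)\dd x+\int_\Gamma p(x)w(x)\dd x,
\end{equation}
where $\Gamma$ is any contour that runs upward, meets $\R$ only at $r$, and is vertical near infinity.

\subsection{Construction of the $g$-function}
Let $\varphi(z):=z+\sqrt{z^2-1}$ be the branch with $|\varphi|>1$ in $\C\setminus[-1,1]$. As in \cite{DKR}, set
\begin{equation}\label{psi}
\psi(y):=\frac1\pi\log\frac{1+\sqrt{1-y^2}}{|y|},\quad y\in[-1,1],\qquad g(z):=\int_{-1}^1\log(z-y)\psi(y)\dd y.
\end{equation}
Write $\tilde z:=\pm z$ for $\pm\re z>0$, and define the even function
\[
\eta(z):=\log\varphi(\tilde z)+z\arcsin(1/z)-\tfrac\pi2\tilde z,\qquad z\notin[-1,1]\cup\ii\R.
\]

\begin{proposition}\label{prop:g}
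We have $g(z)=\log(\varphi(z)/2)+z\arcsin(1/z)-1$. Moreover:
\begin{enumerate}[(a)]
\item $\eta$ is negative, decreasing and concave on $(1,\infty)$, and $f:=(-\frac32\eta)^{2/3}$ extends to a conformal map near $z=1$ that is real on $\R$, with $f(1)=0$ and $f'(1)>0$;
\item $\re\eta(z)=\pi\psi(\re z)|\im z|+\Oo(|\im z|^2)$ near compact subsets of $(-1,1)\setminus\{0\}$;
\item for each $\delta>0$ there is $c>0$ with $\re\eta(z)\ge c|\im z|$ whenever $|\re z|\le1$, $|\im z|\le1$ and $|z\pm1|\ge\delta$.
\end{enumerate}
\end{proposition}

\subsection{Szeg\H o function}
Near the origin we need an exact factorization of the weight.

\begin{proposition}\label{prop:szego}
There is a function $\mc D$, analytic and zero-free in $\C\setminus(-\infty,0]$, such that
\begin{equation}\label{Dfact}
\mc D(x)\mc D(-x)=\sqrt{2/\pi}\,K_\nu(\mp\ii x),\qquad\pm\im x>0.
\end{equation}
With $\kappa:=\sqrt{2/\pi}\,2^{\nu-1}\Gamma(\nu)$, it satisfies
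\begin{align}
\mc D(x)&=x^{x/\pi-1/4}\big(1+\Oo(|x|^{-1}\log|x|)\big)&&\text{as }x\to\infty,\label{Dinf}\\
\mc D(x)&=\kappa^{1/2}x^{-\nu/2}(1+o(1))&&\text{as }x\to0,\label{Dzero}\\
\mc D(x)&\asymp x^{x/\pi}|x|^{-\nu/2}(1+|x|)^{\nu/2-1/4}&&\text{for all }x,\label{Dall}
\end{align}
uniformly for $|\arg x|<\pi$ and for $\nu$ in compact subsets of $(0,\infty)$.
\end{proposition}

Propositions \ref{prop:g} and \ref{prop:szego} are proved in Section \ref{sec:g}. By \eqref{w} and \eqref{Dfact},
\begin{equation}\label{AB}
w=\frac{AB}{\ii\sqrt{2\pi}},\qquad A(x):=(-x)^{\nu/2}\mc D(-x),\qquad B(x):=x^{-\nu/2}\mc D(x).
\end{equation}
The factor $A$ is analytic off $[0,\infty)$ and tends to $\kappa^{1/2}$ at $0$. The factor $B$ is analytic off $(-\infty,0]$.

\subsection{More auxiliary quantities}
Let $\ell_j$ be the monic Laguerre polynomial of degree $j$ for the weight $\zeta^\nu\ee^{-\zeta}$ on $(0,\infty)$. Its squared norm is $\mathfrak h_j=j!\,\Gamma(j+\nu+1)$. Set
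\begin{equation}\label{t}
N:=\pi n,\qquad L:=\frac2\pi\log N,\qquad t_{n,j}=t_{n,j}(\nu):=\frac{\mathfrak h_j}{4^\nu\Gamma(\nu)\Gamma(\nu+1)}\,\frac{(2N)^{\nu-2j-1}}{L^{\nu+2j+1}},
\end{equation}
with the convention $1/t_{n,-1}:=0$. For $k,\sigma$ as in \eqref{ksigma}, let $m:=\lceil\nu/2\rceil-1$, so that $m=k$ if $\sigma>0$ and $m=k-1$ if $\sigma\le0$. Finally, put
\[
X_n:=\begin{cases}2Nt_{n,k},&\sigma>0,\\-2N/t_{n,k-1},&\sigma\le0,\end{cases}
\qquad
\varepsilon_n:=\frac{|X_n|}n\asymp\begin{cases}n^{\sigma-1}(\log n)^{-\nu-2k-1},&\sigma>0,\\n^{|\sigma|-1}(\log n)^{\nu+2k-1},&\sigma\le0.\end{cases}
\]
For every fixed $\nu>0$ we have $\varepsilon_n\to0$ and $|X_n|/\log n\to\infty$.

\section{Main results on asymptotics of $P_n(x;\nu)$ and its zeros}\label{sec:main}

In this section $\nu>0$ is fixed, $k$ and $\sigma$ are given by \eqref{ksigma}, and $n\to\infty$.

\begin{theorem}\label{thm:poly}
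The polynomial $P_n$ exists for all large $n$. Uniformly for $z$ bounded away from $[-1,1]$,
\begin{equation}\label{outer}
P_n\Big(\frac{\pi\sigma}2+\ii\pi nz\Big)=(\ii\pi n)^n\ee^{ng(z)}\Big(\frac{z\varphi(z)}{2(z^2-1)}\Big)^{1/4}\big(1+\Oo(\varepsilon_n)\big),
\end{equation}
where the root tends to $1$ at infinity. Furthermore,
\begin{gather}
h_n=(-1)^{n+k}\pi\sqrt n\Big(\frac{\pi n}{2\ee}\Big)^{2n}\big(1+\Oo(\varepsilon_n)\big),\label{hn}\\
\gamma_n^2=-\frac{\pi^2n^2}4\big(1+\Oo(\varepsilon_n)\big),\qquad b_n=(-1)^{n+m+1}X_n\,(1+o(1)).\label{rec}
\end{gather}
\end{theorem}

The next theorem answers the questions of \cite{DKR}.

\begin{theorem}\label{thm:line}
The zeros of $P_n(\ii\pi nz)$ all tend to $[-1,1]$, and their normalized counting measures converge weakly to $\psi(y)\dd y$. For each $\delta>0$, the zeros $x$ of $P_n$ with $|x|\ge\delta n$ satisfy, uniformly,
\begin{equation}\label{line}
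\re x=\frac{\pi\sigma}2+\Oo(\varepsilon_n).
\end{equation}
\end{theorem}

\begin{remark}
For $\nu\le1/2$, formula \eqref{line} was proved in \cite[Theorem 2.2]{DKR} away from $\pm\ii\pi n$, with error $n^{\nu-1/2}(\log n)^{-\nu-1/2}$. In that range our error is $n^{\nu-1}(\log n)^{-\nu-1}$, and the extreme zeros are included.
\end{remark}

It remains to describe the zeros of modulus $o(n)$.

\begin{theorem}\label{thm:small}
\begin{enumerate}[(a)]
\item Locally uniformly for $\zeta\in\C$,
\[
\frac{P_n(\zeta/L)}{P_n(0)}\longrightarrow\ee^{-\zeta/2}\,\frac{\ell_m(\zeta)}{\ell_m(0)}.
\]
In particular, $P_n$ has $m$ simple positive zeros asymptotic to the zeros of $\ell_m(Lx)$.
\item If $n+m$ is even, then $P_n$ has a simple real zero equal to $X_n(1+o(1))$.
\item All other zeros $x$ of $P_n$ satisfy, uniformly,
\begin{equation}\label{profile}
\re x=\frac\pi2\Big(\sigma\mp\frac{\log(1+|X_n/x|)+\Oo(1)}{\log(4n/|x|)}\Big),
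\end{equation}
with the upper sign if $\sigma>0$ and the lower sign if $\sigma\le0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For zeros as in (c) with $|x|=n^{a+o(1)}$ and $0\le a<1$, formula \eqref{profile} gives
\[
\re x\longrightarrow\frac\pi2\operatorname{sgn}(\sigma)\min\Big\{|\sigma|,\ \frac{a(1-|\sigma|)}{1-a}\Big\}.
\]
So the chain of zeros leaves the line at height about $n^{|\sigma|}$ and bends toward the origin.
\end{remark}

\section{Application to the existence of Gaussian rules}\label{sec:appl}

We now let the order vary. The first result identifies the orders for which $P_n$ does not exist.

\begin{theorem}\label{thm:hankel}
Let $I\subset(0,\infty)$ be compact. As $n\to\infty$, every zero of $\Delta_n$ in $I$ has the form
\begin{equation}\label{bad}
\nu=p+\frac1{\log n}\Big(2p\log\Big(\frac2\pi\log n\Big)+\log\frac{4^p\,(p-1)!\,p!}{k!\,(k+p)!}+o(1)\Big),
\end{equation}
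where $p=2k+1$ for an integer $k\ge0$ with $n+k$ even. Conversely, for each $k\ge0$ and all large $n$ with $n+k$ even, $\Delta_n$ has a real zero of this form.
\end{theorem}

In particular, a compact subset of $(0,\infty)$ without odd integers is eventually free of zeros of $\Delta_n$. In a window of width $1/\log n$ around \eqref{bad}, the zeros of $P_n$ move from one line to the next through a family of curves.

\begin{theorem}\label{thm:transition}
Fix $k\ge0$. Suppose that, along a sequence of degrees, $\nu=\nu_n\to2k+1$ and $(-1)^{n+k}t_{n,k}(\nu_n)\to t\in\R\setminus\{1\}$. Then $P_n$ exists for large $n$. For each $\delta>0$, its zeros $x$ for which $y:=\im x/(\pi n)$ obeys $\delta\le|y|\le1-\delta$ satisfy, uniformly,
\begin{equation}\label{curve}
\re x=\frac\pi2-\frac1{4\psi(y)}\log\frac{y^2+t^2\big(1+\sqrt{1-y^2}\big)^2}{y^2+t^2\big(1-\sqrt{1-y^2}\big)^2}+o(1).
\end{equation}
\end{theorem}

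\begin{remark}
The main term of \eqref{curve} equals $\pi/2$ at $t=0$ and tends to $-\pi/2$ as $|t|\to\infty$, in agreement with Theorem \ref{thm:line}. The transition is very slow, which may explain the numerical evidence for the line $\re x=\pi\nu/2$. For the parameters $\nu=1.3$, $n=200$ of \cite[Figure 2]{DKR} one has $t_{n,0}\approx0.06$, and $t_{n,0}(1.3)$ reaches $1$ only near $n=10^{11}$.
\end{remark}

\section{On functions $g(z)$ and $\mc D(x)$}\label{sec:g}

\subsection{Proof of Proposition \ref{prop:g}}
The density $\psi$ is the average over $u\in(0,1)$ of the arcsine densities of $[-u,u]$. Hence
\[
g'(z)=\int_0^1\frac{\dd u}{\sqrt{z^2-u^2}}=\arcsin(1/z).
\]
The stated expression for $g$ has this derivative and equals $\log z+o(1)$ at infinity, so it is correct. For $\re z>0$ it follows that $\eta=g+\log(2\ee)-\pi z/2$ and $\eta(z)=-\int_1^z\arccos(1/s)\dd s$. This gives (a), and shows that $\re\eta$ vanishes on $(0,1]$. For $\im z>0$,
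\[
\frac{\partial\re\eta}{\partial\im z}=-\im g'(z)=\int_{-1}^1\frac{\im z}{|z-y|^2}\psi(y)\dd y.
\]
This Poisson integral is positive, has boundary value $\pi\psi$, and is bounded below near compact subsets of $(-1,1)$. Integration along vertical segments, compactness and symmetry give (c). Since $\eta$ continues analytically across $(0,1)$ from either side, (b) follows as well.\qed

\subsection{Proof of Proposition \ref{prop:szego}}
Let $\mc K(y):=\sqrt{2y/\pi}\,\ee^yK_\nu(y)$ for $\re y\ge0$, $y\ne0$, and take $\log\mc K$ real on $(0,\infty)$. Then $\log\mc K(y)=\Oo(1/y)$ at infinity, while
\[
\log\mc K(y)=\log\kappa+(\tfrac12-\nu)\log y+\mc K_1(y),
\]
where $\mc K_1(y)\to0$ as $y\to0$ and $|\mc K_1(y)|\le C\log(2+|y|)$. Define
\[
E(x):=\exp\Big(\frac1\pi\int_0^\infty\frac{\log\mc K(xu)}{1+u^2}\dd u\Big),\qquad\re x\ge0,\ x\neq0.
\]
Splitting the integral at $u=1/|x|$ gives $E(x)=1+\Oo(|x|^{-1}\log|x|)$ at infinity. Since $\int_0^\infty(1+u^2)^{-1}\log u\,\dd u=0$, dominated convergence gives $E(x)=\kappa^{1/2}x^{1/4-\nu/2}(1+o(1))$ at $0$.

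For $x>0$, and hence for $\re x>0$,
\[
\log E(x)=\frac1{2\pi}\int_\R\frac{\log\mc K(|y|)}{x-\ii y}\dd y.
\]
The real part of the right side is half the Poisson integral of $\log\mc K(|y|)$. Therefore $E(\ii y)E(-\ii y)=|E(\ii y)|^2=\mc K(|y|)$ for real $y\ne0$. By Morera's theorem, the formula $E(x):=\mc K(\mp\ii x)/E(-x)$, $\pm\im x>0$, continues $E$ without zeros to $\C\setminus(-\infty,0]$.

For $\pm\im x>0$ and real $a$ we have
\[
x^{a}(-x)^{a}=(\mp\ii x)^{2a}\qquad\text{and}\qquad x^{x/\pi}(-x)^{-x/\pi}=\ee^{\pm\ii x}.
\]
The first identity shows that both asymptotic formulas for $E$ persist in the left half-plane. Together the identities show that $\mc D(x):=x^{x/\pi-1/4}E(x)$ satisfies \eqref{Dfact}--\eqref{Dzero}. Finally, \eqref{Dall} holds because $E$ is continuous and non-zero up to both sides of $(-\infty,0)$.\qed

\section{Proofs of the main results}\label{sec:rh}

In Sections \ref{sec:Y}--\ref{sec:R}, $k\ge0$ is an arbitrary fixed integer, $\nu$ may vary with $n$ in a compact subset of $(0,\infty)$, and $\sigma:=\nu-2k$ need not lie in $(-1,1]$. All estimates there are uniform in $\nu$ and hold for large $n$. We use three coordinates for the same point:
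\[
x=x_0+\ii Nz,\qquad\zeta=Lx,\qquad\text{where }x_0:=\pi\sigma/2.
\]
Thus $\re x=x_0-N\im z$ and $\im x=N\re z$. For a small fixed $\delta>0$, let $U_e:=\{|z-e|<\delta\}$, $e\in\{0,\pm1\}$. We write $\sigma_3=\operatorname{diag}(1,-1)$, and $\mb E_{12},\mb E_{21}$ for the matrix units.

\subsection{Initial Riemann--Hilbert problem}\label{sec:Y}
In \eqref{contour}, let $\Gamma$ be the real $z$-axis, oriented to the right, with $[-\delta,\delta]$ replaced by the lower half of $\partial U_0$. Then $r=x_0+\delta N$, and the segment $0\le x<r$ lies in $U_0$. We look for a $2\times2$ matrix $\mb Y$ such that (RHP-$\mb Y$):
\begin{enumerate}[(a)]
\item $\mb Y$ is analytic off $\Gamma\cup[0,r]$ and bounded on bounded sets;
\item $\mb Y_+=\mb Y_-(\I+w\mb E_{12})$ on $\Gamma\setminus\{r\}$, and $\mb Y_+=\mb Y_-(\I+J_\nu\mb E_{12})$ on $(0,r)$, oriented away from $0$;
\item $\mb Y(x)=(\I+\Oo(1/x))x^{n\sigma_3}$ as $x\to\infty$.
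\end{enumerate}

\begin{lemma}\label{lem:Y}
If RHP-$\mb Y$ has a solution, then $\Delta_n\neq0$, $\mb Y_{11}=P_n$, and $x^{n+1}\mb Y_{12}(x)\to-h_n/(2\pi\ii)$ as $x\to\infty$.
\end{lemma}

\begin{proof}
For a polynomial $p$, let $\mc Cp$ be the Cauchy transform of $p$ times the weight in \eqref{contour}. It is bounded near $0$ because $\nu>0$, and near $r$ by the first identity in \eqref{wjump}. At infinity, $\mc Cp\sim-\frac1{2\pi\ii}\sum_j\mc L[x^jp]x^{-j-1}$.

By Liouville's theorem, $\det\mb Y=1$, the solution is unique, $\mb Y_{11}$ is a monic polynomial of degree $n$, and $\mb Y_{12}=\mc C\mb Y_{11}$. Then (c) gives \eqref{ortho} and the stated limit. If $\Delta_n$ were zero, some $p\ne0$ of degree less than $n$ would satisfy \eqref{ortho}. Adding $(p,\mc Cp)$ to the first row would then produce a second solution.
\end{proof}

\subsection{Normalized Riemann--Hilbert problem and lenses}
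Since $\pi\nu/2-x_0=\pi k$, formula \eqref{w} gives, for $|z|\ge\delta/2$,
\[
w=\omega_n\,\tilde z^{-1/2}\ee^{-N\tilde z}\,q,\qquad\omega_n:=\frac{(-1)^k}{\ii\sqrt{2\pi N}},\qquad q=1+\Oo(1/n).
\]
The shift by $x_0$ has removed the jump in the phase of the weight. Fix a square root of $\omega_n$ and set
\[
G(z):=\omega_n^{-1/2}\,\varphi(z)^n\,\ee^{nz\arcsin(1/z)}\Big(\frac z{\varphi(z)}\Big)^{1/4},\qquad C_n:=2^{1/4}\omega_n^{1/2}\Big(\frac{\ii N}{2\ee}\Big)^n.
\]
The function $G$ is analytic and zero-free off $[-1,1]$, and
\begin{equation}\label{G}
C_nG=(\ii N)^n\ee^{ng}(2z/\varphi)^{1/4},\qquad wG^2=q\,\varphi(\tilde z)^{-1/2}\ee^{2n\eta}.
\end{equation}
On the two \emph{bands} $\{z\in\R:\delta<|z|<1\}$ we have $wG_+G_-=q$.

Join $\delta\ee^{\pm\ii\pi/4}$ to $1$ by two conjugate arcs in $\{0<\re z<1,\ 0<|\im z|<1\}\setminus U_0$ that follow the curves $\arg f=\pm2\pi/3$ in $U_1$. Reflect them in the imaginary axis, and orient all four from left to right. These are the \emph{lips}. Together with arcs of $\partial U_0$ they bound two lenses around the bands. Let $\chi$ be the indicator function of the lenses, and define
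\begin{equation}\label{S}
\mb S:=C_n^{-\sigma_3}\,\mb Y\mat10{\mp\chi/w}1G^{-\sigma_3},\qquad z\notin\overline{U_0},\quad\pm\im z>0.
\end{equation}
Condition (c) becomes $\mb S=\I+\Oo(1/z)$, and outside $\overline{U_0}$ the jumps are
\[
\mb S_-^{-1}\mb S_+=\begin{cases}q\mb E_{12}-q^{-1}\mb E_{21}&\text{on the bands},\\\I+(wG^2)^{-1}\mb E_{21}&\text{on the lips},\\\I+wG^2\mb E_{12}&\text{on }\R\setminus[-1,1].\end{cases}
\]

\subsection{Global parametrix}
The matrix
\[
\mb N(z):=(1-\varphi^{-2})^{-1/2}\mat1{\ii/\varphi}{-\ii/\varphi}1
\]
has determinant $1$, equals $\I$ at infinity, and satisfies $\mb N_+=\mb N_-(\mb E_{12}-\mb E_{21})$ on $(-1,1)$. Let $\mb N^+$ be its analytic continuation from $\im z>0$ to the unit disk. Direct computation shows that the columns $\mb n_1,\mb n_2$ of $\mb N^+$ satisfy
\begin{equation}\label{Nzero}
\mb n_1(0)=\tfrac1{\sqrt2}(1,-1)^{\mathsf T},\qquad\mb n_2(0)=\tfrac1{\sqrt2}(1,1)^{\mathsf T},\qquad\mb n_1'(0)=-\tfrac\ii2\mb n_2(0).
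\end{equation}

\subsection{Local parametrices}

\subsubsection{The endpoints}
Let $\mb A(\xi)$ be the Airy matrix of \cite{Deift,DKMVZ}. It has determinant $1$ and is bounded near $0$. With all rays oriented from left to right, its jumps are $\I+\mb E_{12}$ on $(0,\infty)$, $\I+\mb E_{21}$ on $\arg\xi=\pm2\pi/3$, and $\mb E_{12}-\mb E_{21}$ on $(-\infty,0)$. Its first column is $\sqrt{2\pi}(\Ai,-\ii\Ai')^{\mathsf T}$ for $|\arg\xi|<2\pi/3$, and
\[
\mb A(\xi)=\frac{\xi^{-\sigma_3/4}}{\sqrt2}\mat1\ii\ii1\big(\I+\Oo(\xi^{-3/2})\big)\ee^{-\frac23\xi^{3/2}\sigma_3}\qquad\text{as }\xi\to\infty.
\]
In $U_1$ put $\xi:=n^{2/3}f(z)$ and
\begin{equation}\label{P1}
\mb P_1:=\mb H\,n^{\sigma_3/6}\mb A(\xi)\big(q^{1/2}\varphi^{-1/4}\ee^{n\eta}\big)^{-\sigma_3},\qquad\mb H:=\mb N\varphi^{-\sigma_3/4}\frac1{\sqrt2}\mat1{-\ii}{-\ii}1f^{\sigma_3/4}.
\end{equation}
The matrix $\mb H$ does not depend on $n$. It has no jump, since $\varphi_+\varphi_-=1$, and it is $\Oo(|z-1|^{-1/2})$, so it is analytic in $U_1$. By \eqref{G}, $\mb P_1$ has the jumps of $\mb S$ in $U_1$, and $\mb P_1\mb N^{-1}=\I+\Oo(1/n)$ on $\partial U_1$. The mirror image of this construction gives $\mb P_{-1}$ in $U_{-1}$.

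\subsubsection{Local weights at the origin}
Let $v:=\ii z=(x-x_0)/N$ and
\[
\Lambda(v):=(n-\tfrac14)\log\big(v+\sqrt{1+v^2}\big)+nv\log\big(1+\sqrt{1+v^2}\big),\qquad\Theta(x):=N^{x/\pi}\ee^{\Lambda(v)}.
\]
The function $\Lambda$ is odd and analytic in $|v|<1$, has real Taylor coefficients, and satisfies $|\Lambda'|\le Cn$ for $|v|\le1/2$. Hence, on that disk,
\begin{equation}\label{Lambda}
|\Lambda(v)|\le C(1+|x|),\qquad|\re\Lambda(v)|\le C(1+|\re x|).
\end{equation}
Since $nv=x/\pi-\sigma/2$, we also have
\begin{equation}\label{Theta}
\Theta(\zeta/L)=(2\ee)^{-\sigma/2}\ee^{\zeta/2}(1+o(1))\qquad\text{for bounded }\zeta.
\end{equation}
Define constants $a,d$ and a function $F$ by
\[
a:=\frac{(2\ee)^\sigma}{4^\nu\Gamma(\nu)\Gamma(\nu+1)},\qquad d^2:=\frac a{\ii\sqrt{2\pi}L^\nu},\qquad F:=\frac1{dA\Theta}.
\]
By \eqref{AB}, $F$ is analytic across the negative $x$-axis and $wF=B/(\ii\sqrt{2\pi}\,d\,\Theta)$ is analytic across the positive $x$-axis. We introduce two weights by
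\begin{equation}\label{alphadef}
2\pi\ii\,\alpha(\zeta):=-(wF)^2[1/w]\quad(x>0),\qquad2\pi\ii\,\beta(\zeta):=-F^{-2}[1/w]\quad(x<0).
\end{equation}
In view of \eqref{wjump},
\begin{equation}\label{alphabeta}
\alpha(Ls)=\sqrt{\frac2{\pi^3}}\frac{L^\nu}a\frac{J_\nu(s)B(s)^2}{Q(s)\Theta(s)^2},\qquad
\beta(-Ls)=-\sqrt{\frac2{\pi^3}}\frac a{L^\nu}\frac{J_{-\nu}(s)A(-s)^2\Theta(-s)^2}{Q(s)}.
\end{equation}

\begin{lemma}\label{lem:weights}
There are $\theta,\rho\in(0,1/4)$ such that, with $T:=\rho NL$, the functions $\alpha(\zeta)$ and $\beta(-\zeta)$ are analytic for $|\arg\zeta|\le\theta$, $0<|\zeta|\le T$, and there
\begin{equation}\label{bound}
|\alpha(\zeta)|+L^{2\nu}|\beta(-\zeta)|\le C|\zeta|^\nu\ee^{-|\zeta|^{1/2}/2}.
\end{equation}
Moreover, $\alpha(\zeta)=\zeta^\nu\ee^{-\zeta}(1+o(1))$ for each fixed $\zeta>0$.
\end{lemma}

\begin{proof}
The function $Q$ is positive on $(0,\infty)$. In the sector $|\arg s|\le\pi/4$ it is asymptotic to $\pi^{-2}\Gamma(\nu)^2(s/2)^{-2\nu}$ at $0$ and to $2/(\pi s)$ at infinity. So for small $\theta$ it has no zeros in $|\arg s|\le\theta$, and $|1/Q(s)|\le C|s|^{2\nu}(1+|s|)$ there. Also $|J_{\pm\nu}(s)|\le C|s|^{\pm\nu}\ee^{C|s|}$.

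With \eqref{Dall} and \eqref{Lambda}, these estimates bound the left side of \eqref{bound}, for $\zeta=Ls$ and $|s|\le N/4$, by
\[
C|\zeta|^\nu\exp\Big(-\frac2\pi\re s\,\log\frac N{|s|}+C|s|\Big).
\]
Since $\frac2\pi\cos\theta>\frac12$, we can choose $\rho$ so that the exponent is at most $-\frac12|s|\log(N/|s|)$ for $|s|\le\rho N$. If $|s|\le\sqrt N$, this is at most $-\pi|\zeta|/8$. If $\sqrt N\le|s|\le\rho N$, it is at most $-|s|/2\le-|\zeta|^{1/2}/2$. This proves \eqref{bound}.

For the last claim, insert into \eqref{alphabeta} the formulas \eqref{Dzero} and \eqref{Theta}, the behavior of $Q$ at $0$, and $J_\nu(s)\sim(s/2)^\nu/\Gamma(\nu+1)$.
\end{proof}

From now on $\delta\le\rho/8$, so that $|z|\le2\delta$ implies $|\zeta|\le T/2$.

\subsubsection{Model parametrix}

\begin{lemma}\label{lem:M}
For large $n$ there is a matrix $\mb M(\zeta)$, analytic off $[-T,T]$ and of determinant $1$, with
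\[
\mb M_+=\mb M_-(\I+2\pi\ii\alpha\mb E_{12})\ \text{ on }(0,T),\qquad\mb M_+=\mb M_-(\I+2\pi\ii\beta\mb E_{21})\ \text{ on }(-T,0),
\]
both intervals being oriented to the right. It has the following properties.
\begin{enumerate}[(a)]
\item On bounded sets, $\mb M=\Oo(1)$ and $\mb M_{11}=\ell_k+o(1)$. If $k\ge1$, then also $\mb M_{21}=-\ell_{k-1}/\mathfrak h_{k-1}+o(1)$.
\item For $1\le|\zeta|\le T/2$ we have $\mb M\zeta^{-k\sigma_3}=\I+\Oo(1/\zeta)$ and
\[
\mb M_{12}=-\frac{\mathfrak h_k}{\zeta^{k+1}}\big(1+o(1)+\Oo(\zeta^{-1})\big),\qquad\mb M_{21}=-\frac{\zeta^{k-1}}{\mathfrak h_{k-1}}\big(1+o(1)+\Oo(\zeta^{-1})\big),
\]
the second formula being asserted for $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Integral equations.} Let $p$ be a polynomial of degree at most $k$ and let $p_*$ be a constant, both in a bounded set. Consider the system
\begin{equation}\label{system}
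f_1(\zeta)=p(\zeta)+\int_{-T}^0\frac{f_2(s)\beta(s)}{s-\zeta}\dd s,\qquad f_2(\zeta)=p_*+\int_0^T\frac{f_1(s)\alpha(s)}{s-\zeta}\dd s.
\end{equation}
We first regard it as a system for the bounded functions $f_1-p$ on $(0,T)$ and $f_2$ on $(-T,0)$. Then $|s-\zeta|\ge|s|$ in both integrals. By \eqref{bound} and $\nu>0$, the two integral operators have norms $\Oo(L^{-2\nu})$ and $\Oo(1)$ in the supremum norm. Their composition is therefore a contraction, and there is a unique solution, linear in $(p,p_*)$.

The formulas \eqref{system} extend $f_1,f_2$ to the plane, and the row $(f_1,f_2)$ has the required jumps. The same estimate gives $f_1-p=\Oo(L^{-2\nu})$ for $\re\zeta>0$ and $f_2=\Oo(1)$ for $\re\zeta<0$.

\emph{Estimates up to the cuts.} Let $|\zeta|\le T/2$ and $\pm\im\zeta>0$. Deform $[0,T]$ to the segment from $0$ to $T\ee^{\mp\ii\theta}$ followed by the circular arc back to $T$. Deform $[-T,0]$ into the same half-plane in the same way. On the new paths $|s-\zeta|\ge c\max(|s|,|\zeta|)$, and \eqref{bound} applies. Hence
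\begin{equation}\label{rows}
f_1=p+\Oo\Big(\frac{L^{-2\nu}}{1+|\zeta|}\Big),\qquad f_2=\Oo(1),\qquad f_2=p_*-\sum_{j=0}^k\frac{\mathfrak m_j}{\zeta^{j+1}}+\Oo(\zeta^{-k-2}),
\end{equation}
where $\mathfrak m_j:=\int_0^Ts^jf_1(s)\alpha(s)\dd s$. By Lemma \ref{lem:weights} and dominated convergence,
\begin{equation}\label{moments}
\mathfrak m_j=\int_0^\infty s^jp(s)s^\nu\ee^{-s}\dd s+o(1),\qquad0\le j\le k.
\end{equation}

\emph{Choice of the rows.} If $k=0$, take $(p,p_*)=(1,0)$ for the first row of $\mb M$ and $(0,1)$ for the second. If $k\ge1$, take $p_*=0$ in both rows. On polynomials of degree less than $k$, the linear map $p\mapsto(\mathfrak m_0,\dots,\mathfrak m_{k-1})$ differs by $o(1)$ from the Gram matrix of the Laguerre weight, and so has a bounded inverse.

For the first row, choose $p$ monic of degree $k$ with $\mathfrak m_0=\dots=\mathfrak m_{k-1}=0$. By \eqref{moments}, $p=\ell_k+o(1)$ and $\mathfrak m_k=\mathfrak h_k+o(1)$. For the second row, choose $p$ of degree less than $k$ with $(\mathfrak m_0,\dots,\mathfrak m_{k-1})=(0,\dots,0,-1)$. Then $p=-\ell_{k-1}/\mathfrak h_{k-1}+o(1)$.

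Now (a) and (b) follow from \eqref{rows}. Finally, $\det\mb M$ has no jump, is bounded at $0$, grows at most logarithmically at $\pm T$, and tends to $1$ at infinity. So it is identically $1$.
\end{proof}

\subsubsection{The parametrix in $U_0$}
Set
\[
\tau:=(-1)^k\ii^n\omega_n^{-1/2}N^{-1/4}(N/\ee)^{\sigma/2},\qquad\mu:=\tau dL^{-k},\qquad\widehat G:=\mu\zeta^kF=\frac{\tau x^k}{A\Theta}.
\]
Then $\tau^2=(-1)^{n+k}\ii\sqrt{2\pi}(N/\ee)^\sigma$, and hence
\begin{equation}\label{mu}
\mu^2=\frac{(-1)^{n+k}(2N)^\sigma}{4^\nu\Gamma(\nu)\Gamma(\nu+1)L^{\nu+2k}}.
\end{equation}
With $\mb W:=\mu^{\sigma_3}\mb M(\zeta)\zeta^{-k\sigma_3}\mu^{-\sigma_3}$, we define
\begin{equation}\label{P0}
\mb P_0:=\mb N^+\mu^{\sigma_3}\mb M(\zeta)F^{\sigma_3}\mat10{1/w}1=\mb N^+\,\mb W\,\widehat G^{\sigma_3}\mat10{1/w}1.
\end{equation}
This matrix will approximate $C_n^{-\sigma_3}\mb Y$ itself, so no lens is opened in $U_0$. Comparing \eqref{mu} with \eqref{t} and using Lemma \ref{lem:M}(b), we obtain for $1\le|\zeta|\le T/2$
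\begin{equation}\label{W}
\mb W=\I-(-1)^{n+k}\frac{2N}x\Big(t_{n,k}(1+e_1)\mb E_{12}+\frac{1+e_2}{t_{n,k-1}}\mb E_{21}\Big)+\Oo(\zeta^{-1}),
\end{equation}
where $e_1,e_2=o(1)+\Oo(\zeta^{-1})$. For $k=0$ the lower left entry is $\Oo(\zeta^{-1})$ because $|\mu|\to\infty$.

\begin{lemma}\label{lem:P0}
The matrix $\mb P_0$ is bounded and analytic in $U_0\setminus[0,r]$, has determinant $1$, and satisfies $\mb P_{0,+}=\mb P_{0,-}(\I+J_\nu\mb E_{12})$ on $(0,r)$.
\end{lemma}

\begin{proof}
Boundedness and the determinant are clear. Let $\mb M_1,\mb M_2$ be the columns of $\mb M$. Up to the analytic factor $\mb N^+\mu^{\sigma_3}$, the columns of $\mb P_0$ are
\[
\Phi_1=F\mb M_1+\frac{\mb M_2}{wF},\qquad\Phi_2=\frac{\mb M_2}F=w\Phi_1-wF\mb M_1.
\]
For $x<0$, the functions $F$ and $\mb M_2$ have no jump. So $\Phi_2$ has none, and the jump of $\Phi_1$ is $(2\pi\ii\beta F+[1/w]/F)\mb M_2$.

For $x>0$, the functions $wF$ and $\mb M_1$ have no jump. So the jump of $\Phi_1$ is $(wF[1/w]+2\pi\ii\alpha/(wF))\mb M_1$.

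Both jumps of $\Phi_1$ vanish by \eqref{alphadef}. It follows that for $x>0$ the jump of $\Phi_2$ is $(w_+-w_-)\Phi_1=J_\nu\Phi_1$.
\end{proof}

\begin{lemma}\label{lem:match}
For $\delta/2\le|z|\le2\delta$,
\[
\widehat G/G=1+\Oo\Big(\frac{\log n}n\Big)\ \text{ if }\im z>0,\qquad w\widehat GG=1+\Oo\Big(\frac{\log n}n\Big)\ \text{ if }\im z<0.
\]
\end{lemma}

\begin{proof}
If $\im z<0$, then $\re v>0$, and
\[
\varphi=-\ii\big(v+\sqrt{1+v^2}\big),\qquad z\arcsin(1/z)=v\log\big(1+\sqrt{1+v^2}\big)-v\log v.
\]
Together with $G(-z)=(-1)^nG(z)$, this gives
\[
G=\omega_n^{-1/2}(\mp\ii)^n(\pm v)^{1/4\mp nv}\ee^{\pm\Lambda(v)},\qquad\pm\re v>0.
\]
Here $|x|\asymp n$, $nv=x/\pi-\sigma/2$, and $\log(\pm v)=\log(\pm x/N)-x_0/x+\Oo(n^{-2})$. Hence
\[
G\,\Theta^{\mp1}=\omega_n^{-1/2}(\mp\ii)^nN^{-1/4}(N/\ee)^{\mp\sigma/2}(\pm x)^{1/4\mp(x/\pi-\sigma/2)}\big(1+\Oo(1/n)\big).
\]
By \eqref{Dinf}, up to factors $1+\Oo(n^{-1}\log n)$,
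\[
x^{-k}A=(-1)^k(-x)^{-1/4-x/\pi+\sigma/2},\qquad x^kB=x^{-1/4+x/\pi-\sigma/2}.
\]
Substitute these formulas into
\[
\frac G{\widehat G}=\frac{G\Theta\,x^{-k}A}{\tau}\qquad\text{and}\qquad w\widehat GG=\frac{\tau\,G\Theta^{-1}x^kB}{\ii\sqrt{2\pi}}.
\]
The first main term is $1$ by the definition of $\tau$. The second is $(-1)^k/(\ii\sqrt{2\pi N}\,\omega_n)=1$.
\end{proof}

\subsection{Small-norm Riemann--Hilbert problem}\label{sec:R}
Let
\begin{equation}\label{R}
\mb R:=\begin{cases}C_n^{-\sigma_3}\mb Y\mb P_0^{-1}&\text{in }U_0,\\\mb S\mb P_{\pm1}^{-1}&\text{in }U_{\pm1},\\\mb S\mb N^{-1}&\text{elsewhere.}\end{cases}
\end{equation}
Its jump contour $\Sigma$ consists of the three circles, oriented clockwise, and of the parts of the lips and of the real $z$-axis outside the disks. In the $z$-plane, $\Sigma$ does not depend on $n$. Let $\mb J$ be the jump matrix. All our transformations are invertible. So a bounded solution of $\mb R_+=\mb R_-\mb J$ with $\mb R=\I+\Oo(1/z)$ yields a solution of RHP-$\mb Y$.

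On the bands and on $\partial U_{\pm1}$ we have $\mb J=\I+\Oo(1/n)$. On the lips and the two unbounded rays, $\mb J=\I+\Oo(\ee^{-cn|z|})$ by \eqref{G} and Proposition \ref{prop:g}. On $\partial U_0$, formulas \eqref{S} and \eqref{P0} give
\[
(\mb N^+)^{-1}\mb J\,\mb N^+=\begin{cases}\mb W\,(\widehat G/G)^{\sigma_3}\Big(\I+\dfrac{1-\chi}{wG^2}\mb E_{21}\Big),&\im z>0,\\[3mm]\mb W\,(w\widehat GG)^{\sigma_3}\Big(\I+\dfrac{1-\chi}{wG^2}\mb E_{12}\Big),&\im z<0.\end{cases}
\]
In the second line we used the jump of $\mb Y$ on $\Gamma$, the relation $\mb N^+=\mb N(\mb E_{12}-\mb E_{21})$ for $\im z<0$, and
\[
\mat10{1/w}1\mat1{-w}01\mat10{1/w}1=\mat0{-w}{1/w}0.
\]
The terms containing $1-\chi$ are exponentially small by Proposition \ref{prop:g}(c). So Lemma \ref{lem:match} gives
\begin{equation}\label{J0}
\mb J=\mb N^+\,\mb W\big(\I+\Oo(n^{-1}\log n)\big)(\mb N^+)^{-1}\qquad\text{on }\partial U_0.
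\end{equation}

We use the standard small-norm theory in the following form; see \cite[Chapter 7]{Deift} and \cite[Theorem 7.10 and its proof]{DKMVZ}. Suppose that $\mb J-\I$ has norm at most $\epsilon$ in $L^1(\Sigma)\cap L^\infty(\Sigma)$, where $\epsilon$ is small. Suppose also that on each arc it continues analytically, with a comparable bound, to a neighborhood of fixed width. Then $\mb R$ exists, and
\begin{equation}\label{small}
\mb R=\I+\Oo(\epsilon)\ \text{ uniformly in }\C\setminus\Sigma,\qquad\lim_{z\to\infty}z(\mb R-\I)=-\frac1{2\pi\ii}\int_\Sigma(\mb J-\I)\dd z+\Oo(\epsilon^2).
\end{equation}
The continuation hypothesis holds in our case. Indeed, the formulas and estimates above remain valid near each arc once $G$ and $\mb N$ are continued across the bands.

\begin{proposition}\label{prop:R}
Suppose that, along a sequence of degrees, $1/t_{n,k-1}\to0$ and $(-1)^{n+k}t_{n,k}\to t\in\R\setminus\{1\}$. Then RHP-$\mb Y$ is solvable for large $n$, and uniformly outside $U_0$,
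\begin{equation}\label{Rt}
\mb R=\I+\frac{\mb K}z+o(1),\qquad\mb K:=\frac{\ii t}{1-t}\mat11{-1}{-1}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{W} and \eqref{J0}, on $\partial U_0$ we have
\[
\mb J=\mb J_0+o(1),\qquad\mb J_0:=\mb N^+\Big(\I+\frac{2\ii t}z\mb E_{12}\Big)(\mb N^+)^{-1}.
\]
Let $\mb R_0:=\I+\mb K/z$ outside $U_0$ and $\mb R_0:=(\I+\mb K/z)\mb J_0^{-1}$ inside. By \eqref{Nzero}, $\mb K\mb n_1(0)=0$ and $\mb K\mb n_2(0)=\frac{2\ii t}{1-t}\mb n_1(0)$.

So the first column of $\mb R_0\mb N^+$ is analytic at $0$, with value $\mb n_1(0)+\mb K\mb n_1'(0)=\mb n_1(0)/(1-t)$. The second column has at most a simple pole, with residue $\mb K\mb n_2(0)-2\ii t\,\mb n_1(0)/(1-t)=0$. Thus $\mb R_0$ is bounded, has determinant $1$, and has jump $\mb J_0$ on $\partial U_0$. The problem for $\mb R\mb R_0^{-1}$ is then a small-norm problem with $\epsilon=o(1)$.
\end{proof}

\subsection{Asymptotics of $P_n$ and the recurrence coefficients}\label{sec:poly}
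In Sections \ref{sec:poly}--\ref{sec:origin}, $\nu$ is fixed and $k$ is given by \eqref{ksigma}. Put $x_*:=(-1)^{n+m}X_n$. Let $\mb E:=\mb E_{12}$ if $\sigma>0$ and $\mb E:=\mb E_{21}$ if $\sigma\le0$. In the first case $N/t_{n,k-1}=\Oo(1/L)$, and in the second $Nt_{n,k}=\Oo(1/L)$. So \eqref{W} reduces to
\begin{equation}\label{Wfixed}
\mb W=\I-\frac{x_*}x\big(1+o(1)+\Oo(\zeta^{-1})\big)\mb E+\Oo(\zeta^{-1}).
\end{equation}
As $n^{-1}\log n=o(\varepsilon_n)$, the small-norm estimate \eqref{small} holds with $\epsilon=\Oo(\varepsilon_n)$.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Existence follows from Lemma \ref{lem:Y}. Outside the disks and lenses,
\begin{equation}\label{outside}
P_n=C_nG\,(\mb R\mb N)_{11}=C_nG\,(1-\varphi^{-2})^{-1/2}\big(1+\Oo(\varepsilon_n)\big).
\end{equation}
By \eqref{G} this is \eqref{outer}, because the disks and lenses can be taken arbitrarily close to $[-1,1]$.

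Near infinity, $\mb Y_{12}=C_n(\mb R\mb N)_{12}/G$, where $C_nG\sim x^n$ and $z(\mb R\mb N)_{12}\to\frac\ii2+\Oo(\varepsilon_n)$. Lemma \ref{lem:Y} now gives $h_n=\pi\ii NC_n^2(1+\Oo(\varepsilon_n))$, which is \eqref{hn}. The formula for $\gamma_n^2$ follows.

Finally, \eqref{J0}, \eqref{small} and \eqref{Wfixed} give
\[
\lim_{z\to\infty}z(\mb R-\I)=-\frac{x_*}{\ii N}\mb N^+(0)\,\mb E\,\mb N^+(0)^{-1}+o(\varepsilon_n).
\]
For both choices of $\mb E$, the $(1,1)$ entry of $\mb N^+(0)\mb E\mb N^+(0)^{-1}$ is $1/2$. Also $C_nG=(x-x_0)^n(1+\Oo(z^{-2}))$ and $\mb N_{11}=1+\Oo(z^{-2})$. So the sum $s_n$ of the zeros of $P_n$ equals $nx_0+\frac12x_*(1+o(1))$. Since $b_n=s_{n+1}-s_n$ and $X_{n+1}\sim X_n$, this proves \eqref{rec}.
\end{proof}

\subsection{Zeros away from the origin}

\begin{proof}[Proof of Theorem \ref{thm:line}]
By \eqref{outer}, the zeros tend to $[-1,1]$ in the $z$-plane. The logarithmic derivative of \eqref{outer} shows that the Cauchy transforms of their normalized counting measures tend to $g'$. This gives the weak convergence, which is not affected by the shift $x_0/N\to0$.

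For \eqref{line}, take the radius of $U_0$ so small that the zeros in question lie outside $U_0$. We must show that they satisfy $\im z=\Oo(\varepsilon_n/n)$. By \eqref{outside}, they lie in the closed lenses or in $\overline{U_{\pm1}}$.

\emph{The lenses.} By \eqref{S}, in the lenses
\begin{equation}\label{lens}
P_n=C_nG\Big(\mb S_{11}\pm\frac{\mb S_{12}}{wG^2}\Big),\qquad\pm\im z\ge0.
\end{equation}
At a zero outside the disks we therefore have $|wG^2|=|\mb S_{12}/\mb S_{11}|=|\varphi|^{-1}(1+\Oo(\varepsilon_n))$. By \eqref{G}, this says that $|\varphi|^{1/2}\ee^{2n\re\eta}=1+\Oo(\varepsilon_n)$. Since $|\varphi|\ge1$, Proposition \ref{prop:g}(c) gives $n|\im z|=\Oo(\varepsilon_n)$.

\emph{The endpoints.} As $P_n$ is real, it suffices to treat $U_1$. By \eqref{P1}, $P_n$ is there a non-vanishing multiple of
\[
n^{1/6}(\mb R\mb H)_{11}\Ai(\xi)-\ii n^{-1/6}(\mb R\mb H)_{12}\Ai'(\xi).
\]
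This holds first outside the lens, and then throughout $U_1$ by analyticity. The entry $\mb H_{11}$ does not vanish, and
\[
b:=\ii\mb H_{12}/\mb H_{11}=f^{-1/2}\tanh(\tfrac14\log\varphi)
\]
is analytic in $U_1$ and real on $\R$. Put $u:=\Ai/\Ai'$. At a zero $z_1$ of $P_n$, with $\xi_1=n^{2/3}f(z_1)$, we obtain
\begin{equation}\label{airyzero}
u(\xi_1)=n^{-1/3}\big(b(z_1)+\Oo(\varepsilon_n)\big).
\end{equation}

Let $s:=(1+|\xi_1|)^{-1/2}$. Then $|u(\xi_1)|/s\le C(n^{-1/3}+\delta^{1/2})\le1/16$ if $\delta$ is small and $n$ is large. On the disk $|\xi-\xi_1|\le s/4$ we have $|\xi|\le s^{-2}$. The Riccati equation $u'=1-\xi u^2$ shows that $|u'-1|\le1/4$ there as long as $|u|\le s/2$. Integrating along radii gives $|u|\le3s/8$. So $u$ is analytic and $|u'-1|\le1/4$ on the whole disk.

On the boundary of the disk, $|u(\xi)-(\xi-\xi_1)|\le s/8$. By Rouch\'e's theorem, $u$ has a zero inside. All zeros of $\Ai$ are real, so the disk contains the point $\re\xi_1$, where $u$ is real. Integrating $u'$ from $\re\xi_1$ to $\xi_1$ gives $|\im u(\xi_1)|\ge\frac34|\im\xi_1|$. With \eqref{airyzero}, this yields
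\[
cn^{2/3}|\im z_1|\le|\im\xi_1|\le Cn^{-1/3}\big(|\im z_1|+\varepsilon_n\big),
\]
and therefore $\im z_1=\Oo(\varepsilon_n/n)$.
\end{proof}

\subsection{Zeros near the origin}\label{sec:origin}

\begin{proof}[Proof of Theorem \ref{thm:small}]
In $U_0$, write the first row of $\mb R\mb N^+$ as $\mathfrak r\,(1,\varrho)$. By \eqref{Nzero} and \eqref{small},
\[
\mathfrak r=2^{-1/2}+\Oo(z)+o(1),\qquad\varrho=1+\Oo(z)+o(1).
\]
The constants in $\Oo(z)$ and in \eqref{Wfixed} do not depend on $\delta$. On the real $x$-axis we use boundary values from above.

\emph{Part (a).} By \eqref{P0} and \eqref{R},
\[
P_n=\frac{C_n\mathfrak rF}\mu\Big(\mu^2\mb M_{11}+\varrho\mb M_{21}+\frac{\mu^2\mb M_{12}+\varrho\mb M_{22}}{wF^2}\Big).
\]
Let $\zeta$ be bounded. By \eqref{Dzero} and \eqref{Theta}, $F$ is a constant multiple of $\ee^{-\zeta/2}(1+o(1))$, and
\[
\frac1{wF^2}=\frac{a\Theta^2A}{L^\nu B}=\Oo(L^{-2\nu}).
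\]
If $\sigma>0$, then $|\mu|\to\infty$ by \eqref{mu}, and the bracket equals $\mu^2(\ell_k+o(1))$ by Lemma \ref{lem:M}(a). If $\sigma\le0$, then $\mu\to0$, and the bracket equals $-\ell_{k-1}/\mathfrak h_{k-1}+o(1)$. This proves the limit. The statement on zeros follows from Hurwitz's theorem and the reality of $P_n$.

\emph{The zero condition for large $|\zeta|$.} Let $|\zeta|\ge K$, where $K$ is a large constant. The second form of \eqref{P0} gives
\begin{equation}\label{PZ}
P_n=C_n\mathfrak r\,\widehat G\,(u_1+Zu_2),\qquad(u_1,u_2):=(1,\varrho)\mb W,\qquad Z:=\frac1{w\widehat G^2}=\frac{\ii\sqrt{2\pi}\,A\Theta^2}{\tau^2x^{2k}B}.
\end{equation}
By \eqref{Dall}, $A/B\asymp|x|^\nu\,x^{-x/\pi}(-x)^{-x/\pi}$. The inequality $|\im x|\,|\arg x+\arg(-x)|\le2|\re x|$, the second bound in \eqref{Lambda}, and $\tau^2\asymp N^\sigma$ now give
\begin{equation}\label{Z}
\log|Z|=\Big(\frac2\pi\re x-\sigma\Big)\log\frac N{|x|}+\Oo(1+|\re x|),
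\end{equation}
with a constant independent of $\delta$.

Let $(u_\circ,u_*):=(u_1,u_2)$ if $\sigma>0$, and $(u_\circ,u_*):=(u_2,u_1)$ if $\sigma\le0$. By \eqref{Wfixed},
\begin{equation}\label{u}
|u_\circ-1|\le e,\qquad\Big|u_*-1+\frac{x_*}x\Big|\le e\Big(1+\Big|\frac{x_*}x\Big|\Big),\qquad e=C\big(|z|+|\zeta|^{-1}\big)+o(1).
\end{equation}
Choose $\delta$ small and $K$ large, so that $e\le1/10$ for large $n$.

\emph{Part (b).} Consider the disk $\mc B:=\{|x-x_*|\le|x_*|/2\}$. It lies in $U_0$, and on it $e\to0$, $|\re x|\to\infty$ and $N/|x|\to\infty$. By \eqref{Z}, $Z\to\infty$ uniformly on $\mc B$ if $x_*>0$, and $Z\to0$ if $x_*<0$. In the first case $\widehat GZ=1/(w\widehat G)$ is analytic and zero-free on $\mc B$. In the second case $\widehat G$ is.

So on $\mc B$ the polynomial $P_n$ is a zero-free analytic multiple of $u_2+o(1)$ if $x_*>0$, and of $u_1+o(1)$ if $x_*<0$. Recall that $X_n>0$ exactly when $\sigma>0$. Hence this function is $u_*+o(1)=1-x_*/x+o(1)$ when $n+m$ is even, and $u_\circ+o(1)=1+o(1)$ when $n+m$ is odd. In the odd case $\mc B$ contains no zero. In the even case, Rouch\'e's theorem gives exactly one zero in $\mc B$. It equals $X_n(1+o(1))$, and it is real by symmetry.

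\emph{Part (c).} By (a) and (b), any other zero in $U_0$ has $|\zeta|\ge K$ and lies outside $\mc B$. There $|1-x_*/x|\ge\frac15(1+|x_*/x|)$, so \eqref{u} gives $u_\circ\asymp1$ and $u_*\asymp1+|X_n/x|$. At a zero, $|Z|=|u_1/u_2|$. By \eqref{Z},
\[
\Big(\frac2\pi\re x-\sigma\Big)\log\frac N{|x|}=\mp\log\Big(1+\Big|\frac{X_n}x\Big|\Big)+\Oo(1+|\re x|).
\]
Here $1+|X_n/x|\le N/|x|$, and $\log(N/|x|)$ is as large as we please if $\delta$ is small. It follows first that $\re x=\Oo(1)$, and then that \eqref{profile} holds. For zeros outside $U_0$ we have $cn\le|x|\le(\pi+o(1))n$, and \eqref{profile} is a consequence of \eqref{line}.
\end{proof}

\subsection{Varying order}

\begin{proof}[Proof of Theorem \ref{thm:hankel}]
Suppose that $\Delta_n(\nu_n)=0$ with $\nu_n\in I$ along some sequence of degrees. Uniformly on $I$, we have $t_{n,j}\to0$ as soon as $2j+1>\max I$. After passing to a subsequence, there is therefore a least $k\ge0$ for which $t_{n,k}(\nu_n)$ stays bounded, and we may assume that $1/t_{n,k-1}\to0$ and $(-1)^{n+k}t_{n,k}\to t\in\R$.

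Proposition \ref{prop:R} and Lemma \ref{lem:Y} force $t=1$. So $n+k$ is eventually even and $t_{n,k}(\nu_n)\to1$. By \eqref{t}, $\nu_n\to p=2k+1$ and
\[
(\nu_n-p)\big(\log(2N)-\log L\big)=2p\log L+\log\frac{4^p\,(p-1)!\,p!}{k!\,(k+p)!}+o(1).
\]
This is \eqref{bad}. Every sequence of zeros in $I$ has such a subsequence, so the first claim follows.

Conversely, let $n+k$ be even and $n$ large. By \eqref{hn}, the ratio $h_n=\Delta_{n+1}/\Delta_n$ is positive at $\nu=2k+1$ and negative at $\nu=2k+2$. By the first claim, $\Delta_{n+1}$ has no zero on $[2k+1,2k+2]$, because $n+1+k$ is odd. Hence $\Delta_n$ changes sign on this interval, and the first claim applies to the resulting zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transition}]
Since $\nu_n\to2k+1$, we have $1/t_{n,k-1}\to0$, and Proposition \ref{prop:R} applies. Note that $y=\re z$. Choose the disks so small that the zeros in question lie outside them. By \eqref{Rt},
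\[
\mb S_{11}=\mb N_{11}\frac{(1-t)\varphi^2+2\ii t\varphi+1+t}{(1-t)(\varphi^2+1)}+o(1),\qquad
\mb S_{12}=\mb N_{12}\frac{(1+t)\varphi^2+2\ii t\varphi+1-t}{(1-t)(\varphi^2+1)}+o(1).
\]
The first numerator equals $(\varphi-\ii)((1-t)\varphi+\ii(1+t))$, so it can vanish only for imaginary $z$. Thus $\mb S_{11}$ is bounded away from zero in the region considered, and $\mb S_{12}$ is bounded there.

The zeros therefore lie in the lenses, where \eqref{lens} gives $|wG^2|=|\mb S_{12}/\mb S_{11}|=\Oo(1)$. By \eqref{G} and Proposition \ref{prop:g}(c), $\im z=\Oo(1/n)$. Hence $\varphi=y\pm\ii\sqrt{1-y^2}+o(1)$ for $\pm\im z\ge0$. For either sign, Proposition \ref{prop:g}(b) turns the zero condition into
\[
2\pi n\psi(y)\im z=\frac12\log\frac{y^2+t^2\big(1+\sqrt{1-y^2}\big)^2}{y^2+t^2\big(1-\sqrt{1-y^2}\big)^2}+o(1).
\]
Since $\re x=x_0-\pi n\im z$ and $x_0\to\pi/2$, this is \eqref{curve}.
\end{proof}

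\section{Conclusion}

For every fixed $\nu>0$, the polynomials orthogonal with respect to $J_\nu$ exist in all large degrees, and their zeros follow a vertical line whose position is $2$-periodic in $\nu$. The line jumps at the odd integers, and these are exactly the positive orders at which real zeros of the Hankel determinants accumulate. Curved limits appear when the order approaches an odd integer together with the degree.

\subsection{Future work}
Three related questions are not settled here.
\begin{itemize}
\item Theorem \ref{thm:hankel} gives at least one zero of $\Delta_n$ of the form \eqref{bad}. We expect it to be unique and simple.
\item The determinant $\Delta_n$ is a polynomial in $\nu$. The equation $(-1)^{n+k}t_{n,k}(\nu)=1$ suggests that its complex zeros in the right half-plane accumulate on the lines $\re\nu=2k+1$. A proof would have to allow for zeros of $K_\nu$ in Proposition \ref{prop:szego}.
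\item Our existence theorem does not provide an explicit degree beyond which $P_n$ exists. Such a bound would be useful for quadrature, especially at integer orders.
\end{itemize}

\end{document}
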